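\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title[$\bb$-Hurwitz numbers and refined topological recursion]{$\bb$-Hurwitz numbers and refined topological recursion: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

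\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chidambaram, Do\l\k{e}ga and Osuga that refined topological recursion computes weighted $\bb$-Hurwitz numbers with internal faces, for rational weights whose spectral curve has degree two. We show that the Virasoro constraints and the recursion both reduce to the same Cauchy integral over a circle. The argument treats all the weights at once, with or without internal faces. It uses neither the variational formula nor the structure theory of refined topological recursion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between Hurwitz theory and topological recursion \cite{EO07} began with the Bouchard--Mari\~no conjecture on simple Hurwitz numbers \cite{BM08} and its proof in \cite{EMS11}. The recursion is now known to govern Hurwitz numbers with any rational weight $G$ \cite{ACEH20,BDKS24}. This remains true when the underlying maps have internal faces in addition to their boundaries \cite{BCCG24,BDKS25}.

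\subsection*{$\bb$-deformation}
Both sides of this correspondence can be deformed by a parameter $\bb$. Replacing Schur functions by Jack functions leads to the $\bb$-Hurwitz numbers $F_{g,n}[k_1,\dots,k_n]$ of Chapuy and Do\l\k{e}ga \cite{CD22}. These count coverings by surfaces that need not be orientable, so that $g\in\frac12\Z_{\ge0}$. On the other side is the refined topological recursion of Kidwai and Osuga \cite{KO23,Osu24a}, which grew out of the work of Chekhov and Eynard on $\beta$-ensembles \cite{CE06}. Its input is a curve of degree two with a finite set $\cP_+$ of marked points, each carrying a parameter $\mu_q$. Its output is a family of multidifferentials $\omega_{g,n}$.

Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO26} proved that the two deformations match for the weights
\begin{equation}\label{eq:four}
G(z)=\frac{(u_1+z)(u_2+z)}{v-z},\qquad (u_1+z)(u_2+z),\qquad \frac1{v-z},\qquad \frac{u_1+z}{v-z}.
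\end{equation}
The purpose of this paper is to give a simpler proof of their result.

\subsection*{The recursion for $\bb$-Hurwitz numbers}
Let $t$ be the parameter that records the degree of a covering. To handle the weights \eqref{eq:four} together, we write
\begin{equation}\label{eq:weight}
t\,G(z)=\frac{c_0+c_1z+c_2z^2}{1-\gamma z},\qquad A(X):=X(c_2+\gamma X),
\end{equation}
with $c_0,c_1,c_2,\gamma\in\C$. We assume throughout:
\begin{itemize}
\item[\textbf{(H)}] the function $x(z):=tG(z)/z$ has degree two and, if $c_2\ne0$, no root of $A$ is a branch point of $x$.
\end{itemize}
For the weights \eqref{eq:four}, this is just the condition for the refined spectral curve of \cite{CDO26} to be defined (see Section~\ref{sec:compare}).

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{CDO26}}]\label{thm:one}
Consider the curve $x(z)=tG(z)/z$, $y(z)=z/x(z)$. Let $\cP_+$ consist of the point $0$, with $\mu_0=-1$, and of one preimage $q$ of each root of $A$ that is not a branch point, with $\mu_q=0$. Then for all $(g,n)\in\frac12\Z_{\ge0}\times\Z_{\ge1}$, near $z_1=\dots=z_n=0$,
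\[
\omega_{g,n}-\delta_{g,\frac12}\delta_{n,1}\frac{\bb}{2}\frac{dA(x(z_1))}{A(x(z_1))}
=\sum_{k_1,\dots,k_n\ge1}F_{g,n}[k_1,\dots,k_n]\prod_{i=1}^n\frac{dx(z_i)}{x(z_i)^{k_i+1}}.
\]
\end{theorem}

\subsection*{Adding internal faces}
Fix $D\ge1$ and $p_1,\dots,p_D\in\C$, and put $V(X):=\sum_{k=1}^Dp_kX^k/k$. Allowing internal faces of each degree $k\le D$, with weight $\epsilon p_k$, turns $F_{g,n}$ into a power series $F^D_{g,n}$ in $\epsilon$; see \eqref{eq:FD}. The corresponding refined spectral curve $\cS_\epsilon$ is the Riemann surface of the germ
\[
Y=\epsilon V'(X)+\sum_{k\ge1}F^D_{0,1}[k;\epsilon]\,X^{-k-1},
\]
with the marked points and parameters of Definition~\ref{def:curve}. We denote by $o$ the point over $X=\infty$ at which this germ is based.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{CDO26}}]\label{thm:two}
There is $\epsilon_0>0$ such that the following holds for $|\epsilon|<\epsilon_0$. The curve $\cS_\epsilon$ has genus zero and degree two. For all $(g,n)\in\frac12\Z_{\ge0}\times\Z_{\ge1}$ the series $F^D_{g,n}$ converge, and near $z_1=\dots=z_n=o$ the correlators of $\cS_\epsilon$ satisfy
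\begin{multline*}
\omega_{g,n}-\delta_{g,0}\delta_{n,1}\,\epsilon V'(X_1)\,dX_1-\delta_{g,\frac12}\delta_{n,1}\frac{\bb}{2}\frac{dA(X_1)}{A(X_1)}\\
=\sum_{k_1,\dots,k_n\ge1}F^D_{g,n}[k_1,\dots,k_n;\epsilon]\prod_{i=1}^n\frac{dX_i}{X_i^{k_i+1}},
\end{multline*}
where $X_i=X(z_i)$. In particular, the right-hand side continues to a rational multidifferential.
\end{theorem}

Theorem~\ref{thm:one} is the case $\epsilon=0$, and it needs no separate argument. In Section~\ref{sec:compare} we check that $\cS_\epsilon$ is the curve used in \cite{CDO26}.

\subsection*{Method and context}
The proof in \cite{CDO26}, which is the only one we know of, has two stages. For $\epsilon=0$, loop equations are compared with explicit formulas for the correlators from \cite[Appendix A]{KO23}. Internal faces are then added by deforming the curve. This second stage uses the disk and cylinder functions of \cite{BCCG24} and their variations, the refined variational formula of \cite{Osu24b}, a verification of the deformation condition required by that formula, and a limit $\epsilon\to0$ in which marked points collide.

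We avoid the deformation. For each fixed $\epsilon$ we show that the generating series and the correlators satisfy one and the same recursion,
\[
\sqrt{\Delta}\;W_{g,n}=\bigl[S_{g,n}/M\bigr]_-.
\]
Here $\Delta$ and $M$ are polynomials in $X$, the function $S_{g,n}$ is built from simpler topologies, and $[\,\cdot\,]_-$ is the negative part of the Laurent expansion on a circle. For the generating series, this is the loop equation divided by $M$. For the correlators, it is their definition, once the residues are collected into a contour integral.

The proof starts from the Virasoro constraints of \cite{CDO24}, as does that of \cite{CDO26}, and from there uses only elementary complex analysis. The disk formula of \cite{BCCG24} is quoted only in Section~\ref{sec:compare}, to match our description of the curve with theirs. The symmetry of the correlators and the location of their poles come out of the proof. The genericity assumption of \cite{CDO26} on the roots of $M$ is not needed. We do not revisit the applications in \cite{CDO26}, nor the Gaussian model of its appendix.

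The main tool is classical. Inverting the linearized loop equation by a Cauchy integral is standard for matrix models \cite{ACKM93,Eyn04}. For $\beta$-ensembles it was done in \cite[Section 3.2]{CE06}, which is the closest ancestor of our argument; see also \cite{BMS11,Mar11,BG13}. For orientable maps, related derivations are \cite{KZ15}, from Virasoro constraints, and \cite{BGM26}, at the level of formal series. Lemma~\ref{lem:disk} is a form of Brown's one-cut lemma \cite{Bro65,Eyn16}. Versions of that lemma, of the loop equations (for $\epsilon=0$, and for the disk), and of the identity \eqref{eq:eta} also appear in \cite{CDO26}; we prove all of them below. What we add is the observation that this method reaches the refined recursion on $\cS_\epsilon$ directly, including the parameters $\mu_q$ and the marked points over the roots of $A$.

\section{$\bb$-Hurwitz numbers}

\subsection{The tau function}
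Let $J^{(\alpha)}_\lambda$ be the integral Jack function, written in terms of the power sums, and let $j^{(\alpha)}_\lambda$ be its squared norm for the $\alpha$-deformed Hall product. For the box in column $a$ and row $b$ of a Young diagram, put $\tilde c_\alpha(\square):=\sqrt\alpha\,(a-1)-(b-1)/\sqrt\alpha$. Set $\bb:=1/\sqrt\alpha-\sqrt\alpha$. The tau function of $G$-weighted $\bb$-Hurwitz numbers is the following series in $\tilde{\mathbf p}=(\tilde p_1,\tilde p_2,\dots)$:
\[
\tau:=\sum_{\lambda}\Bigl(\frac{\sqrt\alpha}{\hbar}\Bigr)^{|\lambda|}\frac{J^{(\alpha)}_\lambda(\sqrt\alpha\,\tilde{\mathbf p})}{j^{(\alpha)}_\lambda}\prod_{\square\in\lambda}t\,G\bigl(\hbar\,\tilde c_\alpha(\square)\bigr).
\]
The numbers $F_{g,n}$ are defined by its genus expansion \cite{CD22},
\[
\log\tau=\sum_{g\in\frac12\Z_{\ge0}}\sum_{n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n\ge1}F_{g,n}[k_1,\dots,k_n]\prod_{i=1}^n\frac{\tilde p_{k_i}}{k_i}.
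\]
They are symmetric in the $k_i$. They are Laurent polynomials in $\sqrt\alpha$, so $\bb$ may be given any complex value.

\subsection{Internal faces}
The $\bb$-Hurwitz numbers with internal faces are
\begin{equation}\label{eq:FD}
F^D_{g,n}[k_1,\dots,k_n;\epsilon]:=\sum_{m\ge0}\frac{\epsilon^m}{m!}\sum_{l_1,\dots,l_m=1}^DF_{g,n+m}[k_1,\dots,k_n,l_1,\dots,l_m]\prod_{j=1}^m\frac{p_{l_j}}{l_j}.
\end{equation}
Put $p_k:=0$ for $k>D$, and $\nabla(X):=\sum_{k\ge1}kX^{-k-1}\partial_{\tilde p_k}$. We study the formal series
\begin{equation}\label{eq:W}
\begin{split}
W_{g,n}(X_1,\dots,X_n)&:=\sum_{k_1,\dots,k_n\ge1}F^D_{g,n}[k_1,\dots,k_n;\epsilon]\prod_{i=1}^nX_i^{-k_i-1}\\
&\phantom{:}=[\hbar^{2g-2+n}]\Bigl(\nabla(X_1)\cdots\nabla(X_n)\log\tau\,\big|_{\tilde p_k=\epsilon p_k/\hbar}\Bigr).
\end{split}
\end{equation}

\subsection{Constraints for $\tau$}
Let $\J_0:=0$, and for $k\ge1$ let $\J_k:=\hbar k\,\partial_{\tilde p_k}$ and $\J_{-k}:=\hbar\tilde p_k$.

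\begin{theorem}[{\cite[Theorem 4.8]{CDO24}}]\label{thm:vir}
For all $k\ge0$ we have $\mathsf L_k\tau=0$, where
\[
\mathsf L_k:=\sum_{j\ge1}(c_2\J_{k-j}+\gamma\J_{k+1-j})\J_j-\hbar\bb k\,(c_2\J_k+\gamma\J_{k+1})+c_1\J_k-\J_{k+1}+c_0\delta_{k,0}.
\]
\end{theorem}

It is enough to quote this for the first weight in \eqref{eq:four}, that is, for $c_2\gamma\ne0$. The general case follows, because each coefficient of $\mathsf L_k\tau$ in $\hbar$ and $\tilde{\mathbf p}$ is a polynomial in $c_0,c_1,c_2,\gamma$.

\section{Refined topological recursion}

We recall the definitions of \cite{KO23,Osu24a} in genus zero, with the conventions of \cite[Section 3]{CDO26}.

\subsection{Refined spectral curves}
Let $\Sigma\cong\mathbb P^1$, and let $X$ be a function of degree two on $\Sigma$, with involution $\sigma$. Let $Y$ be a meromorphic function such that $Y^-:=Y-Y\circ\sigma$ is nonzero and $dX$, $dY$ have no common zero. Let $\cP$ be the set of zeros and poles of $Y^-dX$ that are not fixed by $\sigma$. A \emph{refined spectral curve} consists of these data, a splitting $\cP=\cP_+\sqcup\sigma(\cP_+)$, and a number $\mu_q\in\C$ for each $q\in\cP_+$.

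For points $z,z_i\in\Sigma$ we abbreviate $X=X(z)$ and $X_i=X(z_i)$. In a global coordinate, put $B(z,z_1):=dz\,dz_1/(z-z_1)^2$. The form $\eta^q(z):=\int_{\sigma(q)}^qB(z,\cdot)$ has simple poles at $q$ and $\sigma(q)$, with residues $1$ and $-1$, and no others. We have
\begin{equation}\label{eq:B}
\begin{split}
B(z,z_1)+B(z,\sigma(z_1))&=\frac{dX\,dX_1}{(X-X_1)^2},\\
B(z,z_1)-B(z,\sigma(z_1))&=d_{z_1}\eta^{z_1}(z).
\end{split}
\end{equation}

\subsection{The recursion}
Write $[n]=\{1,\dots,n\}$, and let $z_I=(z_i)_{i\in I}$ be listed in increasing order of $i$. For a family of functions $f=(f_{g,n})$, with $f_{g,n}=0$ for $g<0$, define
\begin{multline*}
\Rec_{g,1+n}[f]:=\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}f_{g_1,1+|I|}(z,z_I)\,f_{g_2,1+|J|}(z,z_J)+\sum_{i=1}^n\frac{f_{g,n}(z,z_{[n]\setminus\{i\}})}{(X-X_i)^2}\\
+f_{g-1,2+n}(z,z,z_{[n]})+\bb\,\partial_Xf_{g-\frac12,1+n}(z,z_{[n]}).
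\end{multline*}
The prime means that products containing $f_{0,1}$ are omitted. Thus only the $f_{g',1+n'}$ with $2g'+n'<2g+n$ occur. We use the same notation for series in $X,X_1,\dots,X_n$.

\begin{definition}
The \emph{correlators} $\omega_{g,n}=w_{g,n}\,dX_1\cdots dX_n$ of a refined spectral curve are
\[
\omega_{0,1}:=Y\,dX,\qquad\omega_{0,2}:=-B(z_1,\sigma(z_2)),\qquad
\omega_{\frac12,1}:=\frac\bb2\Bigl(-\frac{dY^-}{Y^-}+\sum_{q\in\cP_+}\mu_q\eta^q\Bigr),
\]
and, for $2g+n\ge2$, the rational multidifferentials given at generic $z_0,\dots,z_n$ by
\begin{equation}\label{eq:RTR}
w_{g,1+n}(z_0,z_{[n]})\,dX_0:=\sum_{q\in\cP_+\cup\{z_0,\dots,z_n\}}\Res_{z=q}\frac{\eta^z(z_0)}{Y^-(z)}\,\Rec_{g,1+n}[w]\,dX.
\end{equation}
\end{definition}

The recursion is often written as half the difference between this sum and the sum over the remaining poles. The two forms agree by the residue theorem.

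\section{From the constraints to refined topological recursion}

\subsection{Formal loop equations}
We work in $\C(\!(X^{-1})\!)[[\epsilon,X_1^{-1},\dots,X_n^{-1}]]$, where $(X-X_i)^{-2}$ stands for $\sum_{k\ge1}kX^{k-1}X_i^{-k-1}$. Let $[\,\cdot\,]_-$ be the projection onto negative powers of $X$. Define
\[
P:=X-c_1-\epsilon A(X)V'(X),\qquad R:=P-2A\,W_{0,1}(X),
\]
and, for any family $f$,
\[
S_{g,1+n}[f]:=A(X)\Rec_{g,1+n}[f]+\bb A'(X)\,f_{g-\frac12,1+n}.
\]

\begin{proposition}\label{prop:loop}
The series $W_{g,1+n}=W_{g,1+n}(X,X_1,\dots,X_n)$ satisfy
\begin{align}
\bigl[PW_{0,1}-AW_{0,1}^2\bigr]_-&=c_0/X,\label{eq:disk}\\
\bigl[RW_{g,1+n}-S_{g,1+n}[W]\bigr]_-&=0\qquad\text{for }2g+n\ge1.\label{eq:loop}
\end{align}
\end{proposition}

\begin{proof}
Put $\J_+:=\sum_{k\ge1}\J_kX^{-k-1}=\hbar\nabla(X)$ and $\J_-:=\sum_{k\ge1}\J_{-k}X^{k-1}$. Comparing coefficients gives
\[
\sum_{k\ge0}\frac{\mathsf L_k}{X^{k+1}}=\Bigl[A(\J_++\J_-)\J_++\hbar\bb\,\partial_X(A\J_+)+(c_1-X)\J_++\frac{c_0}X\Bigr]_-.
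\]
In terms of $\Phi:=\hbar\nabla(X)\log\tau$, Theorem~\ref{thm:vir} therefore reads
\[
\Bigl[A\bigl(\Phi^2+\hbar\nabla(X)\Phi+\J_-\Phi\bigr)+\hbar\bb\,\partial_X(A\Phi)+(c_1-X)\Phi+\frac{c_0}X\Bigr]_-=0.
\]
Apply $\nabla(X_1)\cdots\nabla(X_n)$, using the Leibniz rule and $\nabla(X_i)\J_-=\hbar(X-X_i)^{-2}$, and then set $\tilde p_k=\epsilon p_k/\hbar$. This turns $\J_-$ into $\epsilon V'(X)$. By \eqref{eq:W}, it turns $\prod_{i\in I}\nabla(X_i)\Phi$ into $\sum_g\hbar^{2g+|I|}W_{g,1+|I|}(X,X_I)$. The coefficient of $\hbar^{2g+n}$ is \eqref{eq:disk} if $g=n=0$. Otherwise the terms containing $W_{g,1+n}$ add up to $(2AW_{0,1}-P)W_{g,1+n}=-RW_{g,1+n}$, and the other terms add up to $S_{g,1+n}[W]$.
\end{proof}

\subsection{The spectral curve}
The equation $x(z)=X$ is quadratic in $z$, with discriminant
\[
\Delta_0(X):=(X-c_1)^2-4c_0(c_2+\gamma X).
\]
By (H), the roots of $\Delta_0$ are the two distinct branch points of $x$.

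\begin{lemma}\label{lem:disk}
There are $r,\epsilon_0>0$ such that $W_{0,1}$ converges for $|X|>r$ and $|\epsilon|<\epsilon_0$, and in this domain
\[
R=M\sqrt\Delta,\qquad\text{with }\sqrt\Delta\sim X\text{ at infinity}.
\]
Here $M$ and $\Delta$ are polynomials in $X$, with coefficients holomorphic in $\epsilon$, such that:
\begin{enumerate}
\item $M$ has no root in $|X|\le2r$, and the roots of $\Delta$ and of $A$ lie in $|X|<r$;
\item $\Delta$ is monic and quadratic with distinct roots, and is coprime to $A$ if $c_2\ne0$;
\item $M=1$ and $\Delta=\Delta_0$ at $\epsilon=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:disk}, the series $XW_{0,1}\in X^{-1}\C[[X^{-1},\epsilon]]$ is a fixed point of
\[
\Psi(h):=\frac{c_0}X+\Bigl[\frac{c_1+\epsilon AV'}{X}\,h+\frac{A}{X^2}\,h^2\Bigr]_-.
\]
If $X^{-1}$ is given degree $1$ and $\epsilon$ degree $D+1$, then $\Psi(h)-\Psi(\tilde h)$ has higher valuation than $h-\tilde h$. Hence the iterates $\Psi^m(0)$ tend to $XW_{0,1}$ coefficientwise. The norm $\|\sum f_{k,m}X^k\epsilon^m\|:=\sum|f_{k,m}|r^k\epsilon_0^m$ is submultiplicative and is not increased by $[\,\cdot\,]_-$. Fix $\delta>0$ with $(|c_2|+|\gamma|)\delta\le\frac13$. Take $r\ge1$ large, and then $\epsilon_0$ small, so that the roots of $A\Delta_0$ lie in $|X|<r$ and
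\[
\|c_0/X\|\le\delta/3,\qquad\|(c_1+\epsilon AV')/X\|\le1/3.
\]
Then $\Psi$ preserves the ball $\|h\|\le\delta$. So $\|XW_{0,1}\|\le\delta$, which proves convergence.

Since $X$ divides $A$, equation \eqref{eq:disk} shows that
\begin{equation}\label{eq:R2}
R^2=P^2-4A\bigl(PW_{0,1}-AW_{0,1}^2\bigr)
\end{equation}
is a polynomial in $X$. At $\epsilon=0$ the expression in parentheses is $O(X^{-1})$, so it equals $c_0/X$, and $R^2=\Delta_0$. By Rouch\'e's theorem, after decreasing $\epsilon_0$, the polynomial $R^2$ has exactly two roots in $|X|\le2r$. They are simple, holomorphic in $\epsilon$, and as close as we wish to the roots of $\Delta_0$. Let $\Delta$ be the monic polynomial with these roots, and put $M:=R/\sqrt\Delta$. This function is holomorphic for $|X|>r$ and $|\epsilon|<\epsilon_0$. The roots of the polynomial $M^2=R^2/\Delta$ lie in $|X|>2r$, where $M$ is holomorphic, so they have even multiplicity. Hence $M$ is a polynomial. Properties (1)--(3) follow from the construction and (H).
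\end{proof}

For $|\epsilon|<\epsilon_0$, let $\Sigma\cong\mathbb P^1$ be the smooth projective conic $s^2=\Delta(X)$, with $\sigma(X,s)=(X,-s)$. Let $\Omega_\infty\subset\Sigma$ be the sheet over $r<|X|\le\infty$ on which $s=\sqrt\Delta$, and let $o$ be its point over $X=\infty$. We identify $\Omega_\infty$ with its image under $X$. By Lemma~\ref{lem:disk}, the series $R$ and $Y=\epsilon V'+W_{0,1}$ extend from $\Omega_\infty$ to meromorphic functions on $\Sigma$:
\begin{equation}\label{eq:Y}
R=Ms,\qquad Y=\epsilon V'+\frac{P-R}{2A},\qquad Y^-=-\frac{Ms}{A}.
\end{equation}
At a ramification point $Y^-$ has a simple zero or a pole, so $dY$ does not vanish there. The set $\cP$ consists of the points over $\infty$, over the roots of $M$, and over those roots of $A$ that are not roots of $\Delta$.

\begin{definition}\label{def:curve}
Let $\cP_M$ be the set of zeros of $M$ in $\Omega_\infty$. Let $\cP_A$ contain one point, chosen arbitrarily, over each root of $A$ that is not a root of $\Delta$. The refined spectral curve $\cS_\epsilon$ is $(\Sigma,X,Y)$ together with
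\[
\cP_+:=\{o\}\cup\cP_M\cup\cP_A,\qquad\mu_q:=\ord_qR.
\]
Thus $\mu_o=-1-\deg M$, while $\mu_q$ is the multiplicity of the root of $M$ for $q\in\cP_M$, and $\mu_q=0$ for $q\in\cP_A$.
\end{definition}

\subsection{Solving the loop equations}
For a family $f$ of functions defined on $|X_i|>r$, and for $2g+n\ge1$, consider the equation
\begin{equation}\label{eq:star}
f_{g,1+n}(X_0,X_1,\dots,X_n)=\frac1{\sqrt{\Delta(X_0)}}\oint_{|X|=\rho}\frac{dX}{2\pi\mathrm i}\,\frac{S_{g,1+n}[f]}{M(X)\,(X_0-X)}.\tag{$\star$}
\end{equation}
Here the circle is oriented counterclockwise and $r<\rho<\min(2r,|X_0|,\dots,|X_n|)$. By induction on $2g+n$, these equations determine the whole family from $f_{0,1}$.

\begin{proposition}\label{prop:solve}
The series $W_{g,n}$ converge for $|X_i|>r$ and $|\epsilon|<\epsilon_0$, and they satisfy \eqref{eq:star}.
\end{proposition}

\begin{proof}
The kernel of $[\,\cdot\,]_-$ is the ring $\C[X][[\epsilon,X_1^{-1},\dots,X_n^{-1}]]$, in which $M=1+O(\epsilon)$ is a unit. We may therefore divide by $M$ inside the bracket in \eqref{eq:loop}. Since $W_{g,1+n}=O(X^{-2})$, the series $\sqrt\Delta\,W_{g,1+n}$ contains only negative powers of $X$, and we get
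\begin{equation}\label{eq:formal}
\sqrt\Delta\;W_{g,1+n}=\bigl[S_{g,1+n}[W]/M\bigr]_-.
\end{equation}
Suppose by induction that the series occurring in $S_{g,1+n}[W]$ converge; the base case is Lemma~\ref{lem:disk}. As $M\ne0$ on $|X|=\rho$, the integral in \eqref{eq:star} is then holomorphic in $(\epsilon,X_0^{-1},\dots,X_n^{-1})$ on the polydisk $|\epsilon|<\epsilon_0$, $|X_i^{-1}|<\rho^{-1}$. Expanding $(X_0-X)^{-1}=\sum_{k\ge0}X^kX_0^{-k-1}$ and integrating term by term, we see that its Taylor series is the right-hand side of \eqref{eq:formal} at $X=X_0$. So $W_{g,1+n}$ converges on this polydisk and satisfies \eqref{eq:star}. Finally, $\rho$ can be taken arbitrarily close to $r$.
\end{proof}

\subsection{Refined topological recursion}
From now on $\epsilon$ is fixed, and $\omega_{g,n}=w_{g,n}\,dX_1\cdots dX_n$ are the correlators of $\cS_\epsilon$. Put $\theta:=\bb A'/(2A)$ and remove the two shifts in Theorem~\ref{thm:two}:
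\[
\hW_{0,1}:=w_{0,1}-\epsilon V'=\frac{P-R}{2A},\qquad\hW_{\frac12,1}:=w_{\frac12,1}-\theta,\qquad\hW_{g,n}:=w_{g,n}\ \text{otherwise}.
\]
For an unramified point $q$ with $X(q)\ne\infty$ we have
\begin{equation}\label{eq:eta}
\eta^q=\frac{s(q)}{X-X(q)}\,\frac{dX}{s},\qquad\eta^o=-\frac{dX}s,
\end{equation}
because in each case both sides have only simple poles, with the same residues.

Call an open set $\Omega\subset\Sigma$ \emph{admissible} if $\cP_+\subset\Omega$ and $\Omega\cap\sigma(\Omega)=\emptyset$. On such a set $X$ is injective and unramified, and $\Omega\cap\cP=\cP_+$. We prove the following two statements for all $2g+n\ge1$.
\begin{itemize}
\item[\textbf{(a)}] The form $\hW_{g,1+n}\,dX_0\cdots dX_n$ is holomorphic on $\Omega^{1+n}$ for every admissible $\Omega$.
\item[\textbf{(b)}] Restricted to $\Omega_\infty$, the family $\hW$ satisfies the equation \eqref{eq:star} of index $(g,1+n)$.
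\end{itemize}

\begin{lemma}\label{lem:unstable}
Statements \textup{(a)} and \textup{(b)} hold for $2g+n=1$.
\end{lemma}

\begin{proof}
The form $\omega_{0,2}$ has poles only at $z_1=\sigma(z_2)$. By \eqref{eq:Y},
\[
\hW_{\frac12,1}\,dX=\frac\bb2\Bigl(-\frac{dR}R+\sum_{q\in\cP_+}\mu_q\eta^q\Bigr).
\]
In $\Omega$ this form has at most simple poles, at the points $q\in\cP_+$, and its residues vanish because $\mu_q=\ord_qR$. This proves (a).

For (b), note that $S_{0,2}[\hW]=\frac12(P-R)(X-X_1)^{-2}$ and $S_{\frac12,1}[\hW]=\frac\bb2\partial_X(P-R)$. From \eqref{eq:B} and \eqref{eq:eta} we obtain
\begin{align*}
R\hW_{0,2}-S_{0,2}[\hW]&=\frac{M(X)}2\,\partial_{X_1}\frac{s(z_1)}{X-X_1}-\frac{P(X)}{2(X-X_1)^2},\\
R\hW_{\frac12,1}-S_{\frac12,1}[\hW]&=\frac\bb2M(X)\Bigl(-\mu_o+\sum_{q\in\cP_M}\frac{\mu_q\,s(q)}{X-X(q)}\Bigr)-\frac\bb2P'(X).
\end{align*}
Both right-hand sides are holomorphic functions of $X$ on the disk $|X|\le\rho$, and so is $1/(M(X)(X_0-X))$. In the integral in \eqref{eq:star} we may therefore replace $S_{g,1+n}[\hW]/M$ by $\sqrt\Delta\,\hW_{g,1+n}$. By (a), this function is holomorphic for $|X|>r$ and vanishes at infinity. Cauchy's formula for the exterior of the circle gives (b).
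\end{proof}

\begin{lemma}\label{lem:stable}
Statements \textup{(a)} and \textup{(b)} hold for $2g+n\ge2$.
\end{lemma}

\begin{proof}
By induction we may assume (a) for smaller values of $2g+n$. In particular, the diagonal term of $\Rec_{g,1+n}[w]$ is well defined. Since $2g+n\ge2$, the function $w_{0,1}$ does not occur in $\Rec_{g,1+n}[w]$. Substituting $w_{\frac12,1}=\hW_{\frac12,1}+\theta$ produces the cross term $2\theta\,\hW_{g-\frac12,1+n}$, so
\[
A\Rec_{g,1+n}[w]=S_{g,1+n}[\hW]+E_{g,1+n},
\]
where $E_{g,1+n}=0$ except for
\[
E_{\frac12,2}=\frac{\bb A'}{2(X-X_1)^2},\qquad E_{1,1}=A(\theta^2+\bb\theta')=-\frac{\bb^2c_2^2}{4A}.
\]
By \eqref{eq:Y} and \eqref{eq:eta}, the factor $s(z)$ cancels in the kernel of \eqref{eq:RTR}:
\[
\frac{\eta^z(z_0)}{Y^-(z)}=-\frac{dX_0}{s(z_0)}\,\frac{A(X)}{M(X)(X_0-X)}.
\]
Hence, for generic $z_0,\dots,z_n$,
\begin{equation}\label{eq:res}
\hW_{g,1+n}(z_0,z_{[n]})=-\frac1{s(z_0)}\sum_{q\in\cP_+\cup\{z_0,\dots,z_n\}}\Res_{z=q}\frac{S_{g,1+n}[\hW]+E_{g,1+n}}{M(X)(X_0-X)}\,dX.
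\end{equation}

The term containing $E_{g,1+n}$ is the pullback of a rational form on the $X$-sphere. The poles of that form are among $\infty$, the $X_i$, the roots of $M$ and, if $c_2\ne0$, the roots of $A$. By Definition~\ref{def:curve} and Lemma~\ref{lem:disk}, each of these has exactly one preimage in $\cP_+\cup\{z_0,\dots,z_n\}$, and this preimage is unramified. By the residue theorem on the $X$-sphere, $E_{g,1+n}$ contributes zero to \eqref{eq:res}.

Now let $\Omega$ be admissible, and let $\Omega'\supset\cP_+$ be an open set with smooth boundary whose closure lies in $\Omega$. Take generic $z_0,\dots,z_n\in\Omega'$. By the induction hypothesis, the remaining integrand has no poles in $z\in\Omega$ outside $\cP_+\cup\{z_0,\dots,z_n\}$. Therefore
\begin{equation}\label{eq:contour}
\hW_{g,1+n}(z_0,z_{[n]})=-\frac1{s(z_0)}\oint_{\partial\Omega'}\frac{dX}{2\pi\mathrm i}\,\frac{S_{g,1+n}[\hW]}{M(X)(X_0-X)}.
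\end{equation}
For $z\in\partial\Omega'$, the forms
\[
\frac{dX_0}{s(z_0)(X_0-X)}\qquad\text{and}\qquad S_{g,1+n}[\hW]\,dX_1\cdots dX_n
\]
are holomorphic in $z_0,\dots,z_n\in\Omega'$, including at $o$. So $\hW_{g,1+n}\,dX_0\cdots dX_n$ is holomorphic on $(\Omega')^{1+n}$, and \eqref{eq:contour} holds without the genericity assumption. Every finite subset of $\Omega$ lies in some such $\Omega'$, and (a) follows.

For (b), let $\Omega$ be the union of $\Omega_\infty$ and of small disks around the points of $\cP_A$, lying over $|X|<r$. Let $\Omega'$ be the union of $\Omega_\infty\cap\{|X|>\rho\}$ and of smaller disks around the same points. Take $z_0,\dots,z_n$ in the first of these pieces. On the small disks we have $M(X)\ne0$ and $X\ne X_i$, so the integrand of \eqref{eq:contour} is holomorphic there, and their boundaries contribute nothing. The rest of $\partial\Omega'$ is the circle $|X|=\rho$, oriented clockwise. Thus \eqref{eq:contour} is \eqref{eq:star}.
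\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The curve $\cS_\epsilon$ has genus zero and degree two by construction, and convergence is part of Proposition~\ref{prop:solve}. On $\Omega_\infty$ we have $\hW_{0,1}=W_{0,1}$. The family $W$ satisfies \eqref{eq:star} by Proposition~\ref{prop:solve}, and $\hW$ does so by Lemmas~\ref{lem:unstable} and~\ref{lem:stable}. Hence $\hW_{g,n}=W_{g,n}$ on $\Omega_\infty^n$ for all $(g,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $\epsilon=0$. Then $M=1$, so $\cP_M=\emptyset$ and $\mu_o=-1$. We saw after \eqref{eq:R2} that $(X-c_1)Y-AY^2=c_0/X$. In terms of the function $z:=XY$, this says $X=x(z)$. Both $X$ and $x$ have degree two, so $z$ is a global coordinate on $\Sigma$, and it vanishes at $o$. Thus $\cS_0$ is the curve of Theorem~\ref{thm:one}, and Theorem~\ref{thm:two} applies.
\end{proof}

\begin{remark}
The symmetry of the $\omega_{g,n}$ was not used; it follows from that of the $W_{g,n}$. Likewise, (a) applied to unions of small disks shows that for $2g-2+n>0$ the form $\omega_{g,n}$ has poles only where some $z_i$ is a ramification point, lies in $\sigma(\cP_+)$, or equals some $\sigma(z_j)$.
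\end{remark}

\section{Comparison of the spectral curves}\label{sec:compare}

It remains to check that, for the weights \eqref{eq:four}, our statements are those of \cite{CDO26}. The relevant data are listed below. The last column follows from $\deg M=\deg P-1$, which holds because $AW_{0,1}$ is bounded at infinity.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
G(z)&A(X)&\cP_A\text{ at }\epsilon=0&\deg M\text{ for }\epsilon p_D\ne0\\ \hline
\frac{(u_1+z)(u_2+z)}{v-z}&X(t+X)/v&\bigl\{-u_1,\,-\frac{u_1u_2}{u_1+u_2+v}\bigr\}&D\\
(u_1+z)(u_2+z)&tX&\{-u_1\}&D-1\\
\frac1{v-z}&X^2/v&\emptyset&D\\
\frac{u_1+z}{v-z}&X^2/v&\{-u_1\}&D
\end{array}
\]

\subsection{Without internal faces}
The sets $\{0\}\cup\cP_A$ are the sets $\cP_+$ of \cite[Theorem 1.1]{CDO26}, and $\frac\bb2\,dA/A$ is the correction to $\omega_{\frac12,1}$ found there. The second part of (H) concerns only the first two rows. It says that the listed points are not ramification points, which the definition of $\cP_+$ requires in any case.

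\subsection{With internal faces}
In \cite{CDO26} the curve is given by the rational functions $X(z),Y(z)$ of \cite[Definition 2.4]{BCCG24}, specialized to the times $\epsilon p_k$ and $q_k=\delta_{k,1}$. For our weights $X(z)$ has degree two and a simple pole at $z=0$. The disk formula \cite[Theorem 2.5]{BCCG24} states that
\[
Y(z)=\epsilon V'(X(z))+W_{0,1}(X(z))\qquad\text{near }z=0.
\]
It is stated for $\bb=0$, but $W_{0,1}$ does not depend on $\bb$, since the map $\Psi$ in Lemma~\ref{lem:disk} does not. It is also stated for small $t$. This covers small $\epsilon$, because after rescaling $X$ and $z$ only the products $\epsilon p_kt^k$ occur.

It follows that the rational function $s(z):=\bigl(P-2A\cdot(Y-\epsilon V')\bigr)/M$ equals $\sqrt{\Delta(X(z))}$ near $z=0$. Hence $z\mapsto(X(z),s(z))$ is a map $\mathbb P^1\to\Sigma$ that preserves $X$ and $Y$ and sends $0$ to $o$. It is an isomorphism, because $X$ has degree two on both sides.

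The marked points agree as well. As $\epsilon\to0$ the roots of $M$ tend to infinity, and $\cP_M$ consists of those preimages that tend to $z=0$. These are the points $b_i$ of \cite[Section 5.3]{CDO26}. There the roots are assumed to be simple, and then $\mu_{b_i}=1$ and $\mu_o=-1-\deg M$. The points of $\cP_A$ can be chosen close to those in the table. In the third row $\cP_A$ remains empty, since \eqref{eq:disk} and \eqref{eq:R2} give $R^2|_{X=0}=\Delta_0(0)=0$ for all $\epsilon$.

\begin{remark}
Two small corrections are needed when reading the arXiv version of \cite{CDO26}. First, we use the formulas of \cite{BCCG24} in their original form. Their transcription in \cite[Section 5.2]{CDO26} omits a power of $z$ in the defining system and reverses the sign of $Y$. Second, for $G(z)=(u_1+z)(u_2+z)$, \cite[Section 5.5]{CDO26} lists $D$ points $b_i$ and takes $\mu_0=-1-D$, whereas $M$ has only $D-1$ roots. The surplus point should be placed at $z=0$. The total parameter there is then $-D$, in agreement with Definition~\ref{def:curve}.
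\end{remark}

\end{document}
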